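\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\dis}{dist}
\DeclareMathOperator{\Psl}{PSL}

\title{Two-generator Kleinian groups of small Hausdorff dimension are classical Schottky groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou proved that a $2$-generated, torsion-free, non-elementary Kleinian group is a classical Schottky group if its limit set has small enough Hausdorff dimension. We give a short proof, valid for dimension at most $1/3$. It uses one geometric series and two explicit choices of four discs.
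\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Theorem}

A \emph{Kleinian group} is a discrete subgroup $\G$ of $\Psl(2,\CC)$. It acts on hyperbolic space $\HH^3$, and each orbit accumulates on the same subset $\Lambda_\G$ of the sphere $\overline{\CC}=\partial\HH^3$, the \emph{limit set}. We write $\fD_\G$ for the Hausdorff dimension of $\Lambda_\G$, and call $\G$ \emph{non-elementary} when $\Lambda_\G$ has more than two points.

A M\"obius transformation \emph{pairs} two closed discs $\Delta,\Delta'\subset\overline{\CC}$ if it maps the complement of the interior of $\Delta$ onto $\Delta'$. Suppose that $\g_i$ pairs $\Delta_i$ with $\Delta_i'$ for $1\le i\le k$, and that these $2k$ Jordan discs are pairwise disjoint. Then $\g_1,\dots,\g_k$ generate a free Kleinian group, a \emph{Schottky group}. When the discs can be chosen round, the $\g_i$ are \emph{classical generators}, and a group which has classical generators is a \emph{classical Schottky group}.

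Marden \cite{Marden} showed that nonclassical Schottky groups exist. Doyle \cite{Doyle} bounded the Hausdorff dimension of the classical ones away from $2$, following work of Phillips and Sarnak \cite{PS} in higher dimensions. In the opposite direction, Hou \cite{Hou10} proved that for two generators there is a universal $\lambda>0$ such that $\fD_\G<\lambda$ forces $\G$ to be classical. His proof studies degenerating sequences of groups through many cases and gives no value of $\lambda$. He later treated all ranks in \cite{Hou20,Hou16}. Recently, in \cite{Hou26}, he treated hyperbolic spaces of all dimensions and obtained the bound $1/3$ for two generators. We give a short proof of the theorem of \cite{Hou10}, with that bound.

\begin{thm}\label{main}
Let $\G$ be a $2$-generated, torsion-free, non-elementary Kleinian group with $\fD_\G\le 1/3$. Then $\G$ is a classical Schottky group.
\end{thm}

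The absence of torsion is left implicit in the statement in \cite{Hou10} and is explicit in \cite{Hou16,Hou26}. Without it the statement is false for every $\lambda>0$; see Remark \ref{torsion}.

The proof has three steps. First, counting words gives a displacement inequality with two base points. Second, this inequality shows that two short generators have distant axes, and hence are classical generators. Third, given any generator $\alpha$, we write down a second generator $\beta$ and two discs paired by it, with radii proportional to the moduli of their centers. These discs can fail to give a classical configuration in only two ways, and each of them bounds the translation length of $\beta$ from above. In a nonclassical group, repeating the third step would therefore produce two short generators, contrary to the second.

Several ingredients come from earlier work. With one base point, the displacement inequality is due to Hou \cite{Hou01}, and the proof by counting words is that of Balacheff and Merlin \cite{BM}. The second step uses the geometry of the collar lemma \cite[Chapter 4]{Buser}. Replacing $\beta$ by $\alpha^k\beta$, in order to fit its discs into a fundamental annulus of $\alpha$, is an idea of \cite{Hou10}. Shortening generators by Nielsen moves is familiar for Fuchsian groups \cite{GM}.

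The closest argument is the rank two proof in \cite{Hou26}, which also combines the displacement inequality with a terminating length reduction. That proof first establishes convex cocompactness, and then develops estimates for tubes and perpendicular hyperplanes. Here the reduction is a single computation with one matrix (Proposition \ref{select}), and it terminates because it contracts by a fixed factor. We need no limiting arguments for sequences of groups, no geometric finiteness and no $3$-manifold topology. Apart from elementary hyperbolic geometry, we quote only the theorems of Bishop--Jones, Stallings and Grushko. They are stated in Section \ref{sec-main}, and serve only to show that $\G$ is free and has critical exponent at most $1/3$.

Section \ref{sec-not} fixes notation. Sections \ref{sec-free}, \ref{sec-suff} and \ref{sec-select} carry out the three steps, and Section \ref{sec-main} deduces Theorem \ref{main}.

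\section{Notations}\label{sec-not}

\begin{nota}\text{}
\begin{itemize}
\item We use the upper half-space model $\HH^3=\CC\times(0,\infty)$ and put $j=(0,1)$.
\item $D_\G$ is the critical exponent of $\G$. Thus $\sum_{\g\in\G}e^{-s\dis(x,\g x)}<\infty$ for all $s>D_\G$ and $x\in\HH^3$.
\item A loxodromic element $\g$ has axis $\cL_\g$ and translation length $T_\g>0$.
\item A loxodromic element $\alpha$ is in \emph{standard position} if $\alpha(z)=\mu z$ with $|\mu|=e^{T_\alpha}$. It then pairs $\{|z|\le r\}$ with $\{|z|\ge e^{T_\alpha}r\}$ for every $r>0$.
\item A \emph{basis} of a free group of rank $2$ is a pair of free generators. An element is \emph{primitive} if it belongs to a basis.
\end{itemize}
\end{nota}

In Sections \ref{sec-free}--\ref{sec-select} we assume:
\begin{itemize}
\item[$(*)$] $\G$ is a free Kleinian group of rank $2$, its nontrivial elements are loxodromic, and $D_\G\le1/3$.
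\end{itemize}

\section{Free Group Actions}\label{sec-free}

The following lemma is the source of all the estimates that depend on the size of $D_\G$.

\begin{lem}\label{count}
For every basis $(\alpha,\beta)$ of $\G$ and all $x,y\in\HH^3$,
\[
\bigl(e^{\dis(x,\alpha x)/3}-1\bigr)\bigl(e^{\dis(y,\beta y)/3}-1\bigr)\ge 4e^{-2\dis(x,y)/3}.
\]
\end{lem}

\begin{proof}
Put $p=\dis(x,\alpha x)$, $q=\dis(y,\beta y)$ and $r=\dis(x,y)$. By the triangle inequality,
\[
\dis(x,\alpha^k\beta^l x)\le |k|p+|l|q+2r.
\]
A product of elements $\alpha^k\beta^l$ with $k,l\ne0$ is a reduced word, so different products are different elements of $\G$. For $s>1/3$, the triangle inequality therefore gives
\[
\sum_{n\ge1}S^n\le\sum_{\g\in\G}e^{-s\dis(x,\g x)}<\infty,
\]
where
\[
S=\sum_{k,l\ne0}e^{-s(|k|p+|l|q+2r)}=\frac{4e^{-2sr}}{(e^{sp}-1)(e^{sq}-1)}.
\]
Hence $S<1$. Now let $s$ decrease to $1/3$.
\end{proof}

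\section{A Sufficient Condition}\label{sec-suff}

In this section we show that two short generators are classical.

\begin{prop}\label{short}
If $(\alpha,\beta)$ is a basis of $\G$ with $T_\alpha,T_\beta\le2$, then $\alpha,\beta$ are classical generators.
\end{prop}

\begin{proof}
Let $0<T\le2$. Convexity and $e^{2/3}<2$ give $e^{T/3}-1\le T/2$. Since $\cosh\frac12<\sqrt2$, we get
\[
\Bigl(\frac{2}{e^{T/3}-1}\Bigr)^{3/2}\ge\Bigl(\frac4T\Bigr)^{3/2}\ge\frac{\sqrt2}{T/4}>\coth\frac T4 .
\]
Applying Lemma \ref{count} to all $x\in\cL_\alpha$ and $y\in\cL_\beta$, we conclude that
\[
e^{\dis(\cL_\alpha,\cL_\beta)}>\coth\frac{T_\alpha}4\,\coth\frac{T_\beta}4 .
\]
So the axes have a common perpendicular segment, and this segment is crossed orthogonally by a plane $\Pi$ whose distances $r_\alpha,r_\beta$ from the two axes satisfy
\[
e^{r_\alpha}>\coth(T_\alpha/4),\qquad e^{r_\beta}>\coth(T_\beta/4).
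\]

Put $\alpha$ in standard position, with the common perpendicular leaving $j$ towards $1\in\CC$. Then $\partial\Pi$ is the circle with diameter $[\tanh(r_\alpha/2),\coth(r_\alpha/2)]$. The inequality for $r_\alpha$ rearranges to $\coth(r_\alpha/2)<e^{T_\alpha/2}$. Hence the disjoint discs $\{|z|\le e^{-T_\alpha/2}\}$ and $\{|z|\ge e^{T_\alpha/2}\}$, which $\alpha$ pairs, lie strictly on the same side of $\Pi$ as $\cL_\alpha$. By symmetry, $\beta$ pairs two disjoint round discs lying strictly on the other side.
\end{proof}

\section{Selection of Generators}\label{sec-select}

We now show that in a nonclassical group every primitive element has a partner of controlled length.

\begin{prop}\label{select}
Suppose that $\G$ is not a classical Schottky group. Let $\alpha\in\G$ be primitive and put $t=T_\alpha/4$. Then $\G$ has a basis $(\alpha,\beta)$ with
\[
\sinh\frac{T_\beta}2\le
\begin{cases}
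\cosh t&\text{if } t\le 3/4,\\
\cosh t\,\coth t&\text{if } t>3/4.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $\alpha$ in standard position and complete it to a basis by
$\beta=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, with $ad-bc=1$. The elements $\alpha$ and $\beta\alpha\beta^{-1}$ generate a nonabelian free group, so they have no common fixed point. This says that $abcd\ne0$. Set $\zeta=a/c$, $\eta=-d/c$ and $R=1/|c|$, so that
\begin{equation}\label{inv}
|\beta(z)-\zeta|\,|z-\eta|=R^2 .
\end{equation}

Replacing $\beta$ by $\alpha^k\beta$ keeps $\eta$ and multiplies $|\zeta|$ by $e^{4kt}$. We may therefore assume that $e^{-2t}\le|\zeta/\eta|\le e^{2t}$. After conjugating by a dilation, which changes neither $\alpha$ nor $\zeta/\eta$, we may also assume that $|b|=|c|$. With $\rho=R/\sqrt{|\zeta||\eta|}$, the first normalization gives
\begin{equation}\label{bal}
\frac{|\zeta|+|\eta|}{2R}\le\frac{\cosh t}{\rho}.
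\end{equation}

Put $L=\dis(j,\beta j)$. We claim that
\begin{equation}\label{two}
\sinh\frac{T_\beta}2\le\frac{|\zeta-\eta|}{2R},\qquad\quad
\sinh\frac L2\le\frac{|\zeta|+|\eta|}{2R}.
\end{equation}
The first inequality reads $2\sinh(T_\beta/2)\le|a+d|$, and holds because the eigenvalues of $\beta$ have moduli $e^{\pm T_\beta/2}$. For the second, recall that $2\cosh L=|a|^2+|b|^2+|c|^2+|d|^2$ \cite[Theorem 4.2.1]{Beardon}. Since $|b|=|c|$ and $|bc|\le|ad|+1$,
\[
4\sinh^2\frac L2=|a|^2+|d|^2+2|bc|-2\le(|a|+|d|)^2 .
\]
This proves the claim. There are now two cases.

\medskip\noindent
\emph{Case $(A)$: $\rho<\tanh t$.} By \eqref{inv}, $\beta$ pairs the discs
\[
\Delta=\{|z-\eta|\le\rho|\eta|\},\qquad \Delta'=\{|z-\zeta|\le\rho|\zeta|\}.
\]
The ratio of the largest to the smallest value of $|z|$ on $\Delta\cup\Delta'$ is at most
\[
e^{2t}\,\frac{1+\rho}{1-\rho}<e^{4t}=e^{T_\alpha}.
\]
So $\Delta$ and $\Delta'$ lie in an annulus $r<|z|<e^{T_\alpha}r$, whose two complementary discs are paired by $\alpha$. As $\G$ is not classical, $\Delta$ must meet $\Delta'$. Thus $|\zeta-\eta|\le\rho(|\zeta|+|\eta|)$, and \eqref{two} and \eqref{bal} give $\sinh(T_\beta/2)\le\cosh t$. This suffices for every $t$.

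\medskip\noindent
\emph{Case $(B)$: $\rho\ge\tanh t$.} Put $X=\sinh(L/2)$. By \eqref{two} and \eqref{bal},
\[
X\le\cosh t\,\coth t .
\]
Since $T_\beta\le L$, we are done if $t>3/4$. Suppose that $t\le3/4$. From
\[
e^L=1+2Xe^{L/2}\le1+2X(1+2X)\le(1+X)^3
\]
we obtain
\[
e^{L/3}-1\le X\le\frac{\cosh^2(3/4)}{t}<\frac{1.7}{t}.
\]
By convexity, $e^{T_\alpha/3}-1\le\frac43(e-1)t<2.3\,t$. As $1.7\cdot2.3<4$, this contradicts Lemma \ref{count} with $x=y=j\in\cL_\alpha$.
\end{proof}

\section{Proof of Main Theorem}\label{sec-main}

\begin{thm}\label{main-1}
Every group $\G$ satisfying $(*)$ is a classical Schottky group.
\end{thm}

\begin{proof}
Suppose that $\G$ is not classical. Starting from any primitive element $\g_0$ and applying Proposition \ref{select} repeatedly, we get bases $(\g_0,\g_1),(\g_1,\g_2),\dots$ of $\G$. Write $T_n=T_{\g_n}$.

If some $T_n\le2$, then $\sinh(T_{n+1}/2)\le\cosh\frac12<\sinh1$. So $T_{n+1}<2$ as well, which contradicts Proposition \ref{short}. Hence $T_n>2$ for all $n$.

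Now divide the bound of Proposition \ref{select} by $\sinh(T_n/2)=2\sinh t\cosh t$, where $t=T_n/4>1/2$. This gives
\[
\frac{\sinh(T_{n+1}/2)}{\sinh(T_n/2)}\le
\max\left\{\frac1{2\sinh(1/2)},\ \frac{\coth(3/4)}{2\sinh(3/4)}\right\}<0.96 .
\]
Therefore $T_n\to0$, a contradiction.
\end{proof}

It remains to verify $(*)$, which is a standard matter. We use the following results.
\begin{itemize}
\item (Bishop--Jones \cite{BJ}) The critical exponent of a non-elementary Kleinian group equals the Hausdorff dimension of its conical limit set. In particular $D_\G\le\fD_\G$.
\item (Stallings \cite{St}) A finitely generated torsion-free group with more than one end is infinite cyclic or a nontrivial free product.
\item (Grushko, see \cite{LS}) The minimal number of generators is additive under free products.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We have $D_\G\le\fD_\G\le1/3$. There are no elliptic elements, since $\G$ is discrete and torsion-free. A parabolic element can be conjugated to $\g(z)=z+1$, and then $\dis(j,\g^nj)\le2\log(n+1)$ for $n\ge1$. This would give $D_\G\ge1/2$. So all nontrivial elements are loxodromic.

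To see that $\G$ is free, conjugate so that $\infty\notin\Lambda_\G$, and take distinct points $p,q\in\Lambda_\G$. The image of $\Lambda_\G$ under the Lipschitz map $z\mapsto|z-p|$ has dimension less than $1$, so it contains no interval. Hence some circle centered at $p$ misses $\Lambda_\G$ and separates $p$ from $q$. Let $\Pi$ be the plane it bounds.

Map a Cayley graph of $\G$, for a finite generating set, into $\HH^3$ by $\g\mapsto\g j$, sending edges to geodesic segments. These segments have bounded length and accumulate only on $\Lambda_\G$, so only finitely many meet $\Pi$. Each side of $\Pi$ contains infinitely many vertices. Thus $\G$ has more than one end. It is not cyclic, being non-elementary. By the theorems of Stallings and Grushko it is a free product of two infinite cyclic groups. So $(*)$ holds, and Theorem \ref{main-1} applies.
\end{proof}

We close with two remarks, neither of which is used above.

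\begin{rem}\label{torsion}
Torsion has to be excluded. Let $\sigma(z)=-z$ and $\beta(z)=2+\epsilon^2/(z-1)$, with $0<\epsilon<1/4$. Then $\beta$ and $\sigma\beta\sigma$ are classical generators for the four discs of radius $\epsilon$ about $\pm1,\pm2$. They generate a subgroup of index $2$ in $\G=\langle\sigma,\beta\rangle$, so $\G$ is a $2$-generated non-elementary Kleinian group. Each of these two generators and their inverses has derivative of modulus at most $\epsilon^2/(1-\epsilon)^2$ on the three discs not containing its pole. Hence
\[
\fD_\G\le\frac{\log3}{2\log((1-\epsilon)/\epsilon)},
\]
which tends to $0$ with $\epsilon$. But $\G$ is not free, so it is not a Schottky group.
\end{rem}

\begin{rem}
The proof of Theorem \ref{main-1} also works in $\HH^N$, the setting of \cite{Hou26}. Matrices were needed only for \eqref{inv} and \eqref{two}. In general $\alpha(z)=e^{4t}Uz$ and
\[
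\beta(z)=\zeta+R^2\,\frac{V(z-\eta)}{|z-\eta|^2}
\]
on the closed upper half-space, where $U,V$ are orthogonal and fix the vertical direction. This gives \eqref{inv}. The first inequality of \eqref{two} holds because $\beta$ sends $(\eta,R)$ to $(\zeta,R)$. For the second, replace $j$ by $x=(0,h)$, where $h^2=|\zeta||\eta|+R^2$. Then
\begin{align*}
2\cosh\dis(x,\beta x)&=\frac{(|\zeta|^2+h^2)(|\eta|^2+h^2)-2R^2\,\zeta\cdot V\eta+R^4}{h^2R^2}\\
&\le2+\frac{(|\zeta|+|\eta|)^2}{R^2}.
\end{align*}
\end{rem}

\end{document}
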